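\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\LARGE A Short Proof of the Local Limit Theorem\\[4pt] for Linear Random Fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textbf{Keywords}: local limit theorem, linear random fields, weighted sums, Cram\'er condition.

\bigskip

\begin{center}
\textbf{Abstract}
\end{center}

We give a short, self-contained proof of the local limit theorem of Fortune, Peligrad and Sang for sums of a linear random field with square integrable innovations. A telescoping sum of cubes bounds the largest weight that an innovation receives. The short and long memory cases then follow together from one application of dominated convergence. The proof also weakens the long memory hypothesis. No lower bound on the largest weight is needed, and the number of rectangles in the summation region may be as large as the variance of the sum, up to a logarithmic factor.

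\section{Introduction}

Let $Z_1,Z_2,\dots$ be independent and identically distributed (i.i.d.) with mean zero and variance one. The central limit theorem (CLT) estimates the chance that $Z_1+\dots+Z_n$ falls in an interval whose length is of order $\sqrt n$. A local limit theorem does this for an interval of fixed length. If $Z_1$ is non-lattice, meaning that its law is not carried by an arithmetic progression, then for $x<y$,
\[
\sqrt{2\pi n}\,P(x\le Z_1+\dots+Z_n\le y)\to y-x .
\]

This result goes back to Shepp (1964) and, for random vectors, to Stone (1965). Independent summands with different laws are treated by Mineka and Silverman (1970) and Dolgopyat (2016), among others. Szewczak and Weber (2023) survey the subject.

For linear processes the CLT is Theorem 18.6.5 of Ibragimov and Linnik (1971), and Mallik and Woodroofe (2011) extended it to linear random fields. The corresponding local theorem, which is our subject, was proved by Fortune, Peligrad and Sang (2021), cited below as FPS. Peligrad, Sang, Xiao and Yang (2022) went on to innovations attracted to a stable law. We have not examined the proofs in that paper, and our comparisons are with FPS, whose proof of the finite variance theorem is the only one known to us.

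The setting is as follows. The innovations $\varepsilon_i$, $i\in\Z^d$, are i.i.d.\ and non-lattice, with mean zero and finite variance. By rescaling we take the variance to be one. Given real coefficients with $\sum_i a_i^2<\infty$ and finite sets $\Gamma_n\subset\Z^d$, put
\[
X_j=\sum_{i\in\Z^d}a_i\varepsilon_{j-i},\qquad S_n=\sum_{j\in\Gamma_n}X_j .
\]
The field has \textit{short memory} if $\sum_i|a_i|<\infty$ and \textit{long memory} otherwise. Collecting the terms that contain each innovation gives the $L^2$-convergent series
\[
S_n=\sum_{i\in\Z^d}b_{n,i}\,\varepsilon_i,\qquad b_{n,i}=\sum_{j\in\Gamma_n}a_{j-i}.
\]
We call the $b_{n,i}$ the weights, and write
\[
B_n^2=\mathrm{Var}(S_n)=\sum_{i\in\Z^d}b_{n,i}^2,\qquad \gamma_n=\sup_{i\in\Z^d}|b_{n,i}|\le B_n .
\]
Let $\mathcal H$ be the class of continuous integrable functions $h:\R\to\mathbb C$ whose Fourier transform $\hat h(t)=\int e^{-\ii tx}h(x)\,dx$ has compact support. The local limit theorem is the statement, for $h\in\mathcal H$, that
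\begin{equation}\label{LLT}
\lim_{n\to\infty}\ \sup_{u\in\R}\left|\sqrt{2\pi}\,B_n\,\E h(S_n-u)-e^{-u^2/(2B_n^2)}\int_\R h(x)\,dx\right|=0 .
\end{equation}

The proof in FPS uses five lemmas, one of them quoted from Petrov (1975), together with the CLT of Mallik and Woodroofe. Under long memory it cuts the Fourier inversion integral into three ranges. For the outer range it finds many large weights among the vertices of nested cubes attached to the largest weight.

Our observation is that large weights need not be found. The identity $\sum_i b_{n,i}^2=B_n^2$ already yields
\[
\big|\E e^{\ii tS_n/B_n}\big|\le\exp\big(-c\min\{t^2,\,B_n^2/\gamma_n^2\}\big)
\]
on the whole range of integration. So all we need from the regions is an upper bound on $\gamma_n/B_n$, the same ratio that governs the CLT. The integral is not cut, and no limit theorem is quoted.

Several ingredients are not new. The reduction by Fourier inversion is classical, and we use it as FPS do, following Hafouta and Kifer (2016). Lemma \ref{cf} and the comparison of products that gives the CLT are textbook arguments. Bounding $\gamma_n/B_n$ through the mixed difference of the weights is the idea of Mallik and Woodroofe (2011), who followed Ibragimov. For $d=2$ their Proposition 2 is a form of our Lemma \ref{weights} with a better exponent. We prove the lemma for every $d$ by iterating a discrete case of an inequality of Sz.-Nagy (1941).

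Section 2 states the theorem of FPS and the stronger form that we prove. Section 3 illustrates the difference, and Section 4 contains the complete proof.

As for notation, a \textit{discrete rectangle} is a set $\prod_{k=1}^d[p_k,q_k]\cap\Z^d$ with integers $p_k\le q_k$. A set $\Gamma$ has cardinality $|\Gamma|$ and indicator $\one_\Gamma$. We write $\|\cdot\|_p$ for the norm of $\ell^p(\Z^d)$, $\|i\|$ for the Euclidean length of $i\in\Z^d$, and $e_1,\dots,e_d$ for the coordinate vectors.

\section{Main Results}

Let $\varphi(s)=\E e^{\ii s\varepsilon_0}$. The non-lattice assumption says exactly that $|\varphi(s)|<1$ for $s\ne0$. The \textit{Cram\'er condition} is the stronger requirement $\limsup_{|s|\to\infty}|\varphi(s)|<1$. We first recall Theorem 2.2 of FPS.

\begin{theorem}[Fortune, Peligrad and Sang, 2021]\label{old}
Suppose that $B_n\to\infty$. If the field has long memory, suppose also that the Cram\'er condition holds and that $\Gamma_n$ is a disjoint union of $J_n$ discrete rectangles, with
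\begin{equation}\label{oldcond}
(J_n/\gamma_n)^{2/d}\log B_n\to0 .
\end{equation}
Then \eqref{LLT} holds for every $h\in\mathcal H$ with $\hat h$ real.
\end{theorem}

Our argument gives the following at no extra cost.

\begin{theorem}\label{new}
Suppose that $B_n\to\infty$. If the field has long memory, suppose also that the Cram\'er condition holds and that $\Gamma_n$ is a disjoint union of $J_n$ discrete rectangles, with
\begin{equation}\label{newcond}
J_n(\log B_n)^{3^d}/B_n^2\to0 .
\end{equation}
Then \eqref{LLT} holds for every $h\in\mathcal H$.
\end{theorem}

\begin{remark}
Theorem \ref{new} contains Theorem \ref{old}. Since $B_n\to\infty$, condition \eqref{oldcond} forces $J_n\le\gamma_n\le B_n$ for large $n$, and this implies \eqref{newcond}.
\end{remark}

\begin{remark}
Only the logarithmic factor separates \eqref{newcond} from the condition $J_n=o(B_n^2)$ in the CLT of Mallik and Woodroofe. We have not tried to optimize its exponent.
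\end{remark}

\begin{remark}
The version for intervals follows in the usual way. For $x<y$ and $L>0$, Selberg's construction (see Vaaler, 1985) gives real functions $h_\pm\in\mathcal H$ with $h_-\le\one_{[x,y]}\le h_+$ and $\int h_\pm=y-x\pm2\pi/L$. Applying \eqref{LLT} to $h_\pm$ and letting $L\to\infty$, we get
\[
\sup_{u\in\R}\left|\sqrt{2\pi}\,B_n\,P(x\le S_n-u\le y)-(y-x)\,e^{-u^2/(2B_n^2)}\right|\to0 .
\]
\end{remark}

\section{Examples}

In both examples the innovations satisfy the Cram\'er condition.

\bigskip

\textbf{Example 1}. If $J_n$ is bounded, then \eqref{newcond} follows from $B_n\to\infty$. So sums over a rectangle obey \eqref{LLT} whenever their variance tends to infinity, whatever the square summable coefficients are. This covers the fractionally integrated processes considered in FPS.

It also covers their example in which \eqref{oldcond} fails. There $d=1$, $\Gamma_n=\{1,\dots,n\}$, $a_i=(-1)^{i+1}/i$ for $i\ge1$, and $a_i=0$ otherwise. We have $b_{n,i}\ge1/2$ for $0\le i<n$, so $B_n^2\ge n/4$ and Theorem \ref{new} applies.

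\bigskip

\textbf{Example 2}. Suppose that $a_i\ge C(1+\|i\|)^{-\beta}$ for all $i$, where $C>0$ and $d/2<\beta<d$. Fix $\delta>0$, and let $\Gamma_n$ be any subset of $Q_n=[-n,n]^d\cap\Z^d$ with $|\Gamma_n|\ge\delta n^d$. For some $C_1>0$ we have $b_{n,i}\ge C_1n^{d-\beta}$ for all $i\in Q_n$, and hence $B_n^2\ge C_1^2n^{3d-2\beta}$. Treating each point as a rectangle gives
\[
J_n\le(2n+1)^d=O(B_n^{2\theta}),\qquad\theta=\frac{d}{3d-2\beta}<1 .
\]
Thus \eqref{LLT} holds with no assumption on the shape of $\Gamma_n$.

For instance, let $\Gamma_n$ consist of the points of $Q_n$ with even coordinate sum. The only rectangles it contains are single points, so $J_n=|\Gamma_n|$. By the Cauchy--Schwarz inequality $\gamma_n\le\|a\|_2\sqrt{J_n}$, and therefore \eqref{oldcond} fails.

\section{Proofs}

We use one lemma about the weights and one about the innovations.

\begin{lemma}\label{weights}
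If $\Gamma_n$ is a disjoint union of $J_n$ discrete rectangles and $B_n>0$, then
\[
\left(\frac{\gamma_n^2}{6B_n^2}\right)^{3^d}\le\frac{\|a\|_2^2\,J_n}{6B_n^2}.
\]
\end{lemma}

\begin{proof}
We omit the index $n$. For $f:\Z^d\to\R$ let
\[
\nabla_kf(i)=\tfrac12\big(f(i)-f(i-e_k)\big),\qquad\nabla=\nabla_d\cdots\nabla_1 .
\]
These operators increase neither $\|\cdot\|_2$ nor $\|\cdot\|_\infty$.

Suppose that $\|f\|_2\le1$. Fix $i$ and $k$, and put $x_m=f(i-me_k)$. Since $x_m\to0$,
\[
|f(i)|^3\le\sum_{m\ge0}|x_m^3-x_{m+1}^3|
\le\frac32\sum_{m\ge0}|x_m-x_{m+1}|\,(x_m^2+x_{m+1}^2)\le6\|\nabla_kf\|_\infty .
\]
In terms of $r(f)=\|f\|_\infty^2/6$, this says that $r(f)^3\le r(\nabla_kf)$. Starting from $f=b/B$ and taking $k=1,\dots,d$ in turn, we obtain
\[
r(b/B)^{3^d}\le r(\nabla b/B).
\]

It remains to check that $\|\nabla b\|_\infty^2\le\|a\|_2^2J$. For a rectangle $R=\prod_k[p_k,q_k]\cap\Z^d$,
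\[
\nabla\one_R(i)=\prod_{k=1}^d\tfrac12\big(\one_{\{p_k\}}(i_k)-\one_{\{q_k+1\}}(i_k)\big),
\]
so $\|\nabla\one_R\|_1=1$. Hence $\|\nabla\one_\Gamma\|_1\le J$. Also $\|\nabla\one_\Gamma\|_\infty\le\|\one_\Gamma\|_\infty=1$, and therefore $\|\nabla\one_\Gamma\|_2^2\le J$. Finally, $b_i=\sum_ja_j\one_\Gamma(i+j)$, so by the Cauchy--Schwarz inequality
\[
|\nabla b(i)|^2=\Big|\sum_{j\in\Z^d}a_j\,\nabla\one_\Gamma(i+j)\Big|^2\le\|a\|_2^2\,J .\qedhere
\]
\end{proof}

\begin{lemma}\label{cf}
For each $M\in(0,\infty)$ there is $c>0$ such that
\[
|\varphi(s)|\le\exp\big(-c\min\{s^2,1\}\big)\quad\text{for all real $s$ with }|s|\le M .
\]
Under the Cram\'er condition this holds for $M=\infty$ as well.
\end{lemma}

\begin{proof}
The function $(1-|\varphi(s)|)/\min\{s^2,1\}$ is continuous and positive for $s\neq0$. It tends to $1/2$ as $s\to0$, because $\varphi(s)=1-s^2/2+o(s^2)$. Under the Cram\'er condition its lower limit at infinity is positive too. So its infimum $c$ over $0<|s|\le M$ is positive, and the claim follows from $1-x\le e^{-x}$.
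\end{proof}

\begin{proof}[Proof of Theorem \ref{new}]
First,
\begin{equation}\label{small}
\gamma_n^2\log B_n/B_n^2\to0 .
\end{equation}
Under short memory this holds because $\gamma_n\le\|a\|_1$. Under long memory it follows from Lemma \ref{weights} and \eqref{newcond}.

Let $h\in\mathcal H$, choose $L>0$ so that $\hat h$ vanishes outside $[-L,L]$, and put $\psi_n(t)=\E e^{\ii tS_n/B_n}$. By Fourier inversion, applied to $h$ and to the Gaussian, the difference in \eqref{LLT} equals
\[
\frac1{\sqrt{2\pi}}\int_\R e^{-\ii tu/B_n}F_n(t)\,dt,\qquad\text{where}\quad
F_n(t)=\hat h(t/B_n)\,\psi_n(t)-\hat h(0)\,e^{-t^2/2}.
\]
It is therefore enough to show that $\int|F_n|\to0$. We do so by dominated convergence. With $s_i=tb_{n,i}/B_n$ we have
\[
\psi_n(t)=\prod_i\varphi(s_i),\qquad\sum_is_i^2=t^2,\qquad|s_i|\le|t|\gamma_n/B_n .
\]

\textit{Convergence.} Fix $t\ne0$. Compare $\psi_n(t)$ with $e^{-t^2/2}=\prod_ie^{-s_i^2/2}$. All factors have modulus at most one, so
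\[
|\psi_n(t)-e^{-t^2/2}|\le\sum_i|\varphi(s_i)-e^{-s_i^2/2}|
\le t^2\sup_{0<|s|\le|t|\gamma_n/B_n}\frac{|\varphi(s)-e^{-s^2/2}|}{s^2}.
\]
The right side tends to zero, since $\varphi(s)-e^{-s^2/2}=o(s^2)$ and $\gamma_n/B_n\to0$ by \eqref{small}. As $\hat h$ is continuous, $F_n(t)\to0$.

\textit{Domination.} Take $c$ from Lemma \ref{cf}, with $M=L\|a\|_1$ under short memory and $M=\infty$ under long memory. Let $|t|\le LB_n$, so that $|s_i|\le L\gamma_n\le M$ for all $i$. Since $b_{n,i}^2\le\gamma_n^2$,
\[
\sum_i\min\{s_i^2,1\}\ \ge\ \sum_i\frac{b_{n,i}^2}{B_n^2}\min\Big\{t^2,\frac{B_n^2}{\gamma_n^2}\Big\}
=\min\Big\{t^2,\frac{B_n^2}{\gamma_n^2}\Big\}.
\]
For all large $n$ we have $B_n\ge1$ and, by \eqref{small}, $cB_n^2/\gamma_n^2\ge2\log B_n$. For such $n$ and all $|t|\le LB_n$, Lemma \ref{cf} gives
\[
|\psi_n(t)|\le\exp\Big(-c\min\Big\{t^2,\frac{B_n^2}{\gamma_n^2}\Big\}\Big)
\le e^{-ct^2}+\frac1{B_n^2}\le e^{-ct^2}+\frac{1+L^2}{1+t^2}.
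\]
The factor $\hat h(t/B_n)$ is bounded by $\int|h|$ and vanishes for $|t|>LB_n$. Hence one integrable function dominates $|F_n|$ for all large $n$, and $\int|F_n|\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{D} Dolgopyat, D. (2016). A local limit theorem for sums of independent random vectors. \textit{Electron. J. Probab.} \textbf{21}, no.~39, 1--15.

\bibitem{FPS} Fortune, T., Peligrad, M. and Sang, H. (2021). A local limit theorem for linear random fields. \textit{J. Time Series Anal.} \textbf{42}, 696--710. arXiv:2007.05036.

\bibitem{HK} Hafouta, Y. and Kifer, Y. (2016). A nonconventional local limit theorem. \textit{J. Theoret. Probab.} \textbf{29}, 1524--1553. arXiv:1407.0143.

\bibitem{IL} Ibragimov, I. A. and Linnik, Yu. V. (1971). \textit{Independent and Stationary Sequences of Random Variables}. Wolters-Noordhoff, Groningen.

\bibitem{MW} Mallik, A. and Woodroofe, M. (2011). A central limit theorem for linear random fields. \textit{Statist. Probab. Lett.} \textbf{81}, 1623--1626. arXiv:1007.1490.

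\bibitem{MS} Mineka, J. and Silverman, S. (1970). A local limit theorem and recurrence conditions for sums of independent non-lattice random variables. \textit{Ann. Math. Statist.} \textbf{41}, 592--600.

\bibitem{PSXY} Peligrad, M., Sang, H., Xiao, Y. and Yang, G. (2022). Limit theorems for linear random fields with innovations in the domain of attraction of a stable law. \textit{Stochastic Process. Appl.} \textbf{150}, 596--621.

\bibitem{P} Petrov, V. V. (1975). \textit{Sums of Independent Random Variables}. Springer, Berlin.

\bibitem{Sh} Shepp, L. A. (1964). A local limit theorem. \textit{Ann. Math. Statist.} \textbf{35}, 419--423.

\bibitem{St} Stone, C. (1965). A local limit theorem for nonlattice multi-dimensional distribution functions. \textit{Ann. Math. Statist.} \textbf{36}, 546--551.

\bibitem{SW} Szewczak, Z. and Weber, M. (2023). Classical and almost sure local limit theorems. \textit{Dissertationes Math.} \textbf{589}. arXiv:2208.02700.

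\bibitem{N} Sz.-Nagy, B. (1941). \"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung. \textit{Acta Sci. Math. (Szeged)} \textbf{10}, 64--74.

\bibitem{V} Vaaler, J. D. (1985). Some extremal functions in Fourier analysis. \textit{Bull. Amer. Math. Soc. (N.S.)} \textbf{12}, 183--216.

\end{thebibliography}

\end{document}
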